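\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Critical values of distance functions]{Critical values of distance functions in every dimension, and majorizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Zaj\'\i\v cek characterized the sets of numbers that can all be critical values of the distance function from one compact set in the plane. We give the characterization in $\R^d$ for every $d\ge2$, together with a Riemannian version. In $\R^3$ the criterion is the existence of a majorizing measure. Away from zero it is the condition that governs almost everywhere convergence of orthogonal series. The same criterion describes the radii at which distance spheres fail to be topological manifolds, which was left open even in the plane. It also determines the possible sets of non-differentiability of the parallel volume, answering a question of Rataj and Winter.
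\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be $\R^d$ or a smooth connected complete Riemannian manifold of dimension $d\ge2$. Throughout, $F\subset M$ is nonempty and compact, $d_F=\dist(\cdot,F)$, and $S_r(F)=\{d_F=r\}$. A point $x\notin F$ is \emph{critical} if, for every $v\in T_xM$, the initial velocity of some shortest geodesic from $x$ to $F$ has nonnegative inner product with $v$. This is equivalent to criticality in Clarke's sense. In $\R^d$ it says that $x$ is in the convex hull of its nearest points in $F$.

Let $\cv(F)\subset(0,\infty)$ be the set of values of $d_F$ at critical points. Let $T_F$ (respectively $L_F$) be the set of $r>0$ for which $S_r(F)$ is nonempty and is not a topological (respectively Lipschitz) $(d-1)$-manifold. Clarke's implicit function theorem gives
\begin{equation}\label{incl}
T_F\subset L_F\subset\cv(F).
\end{equation}
See \cite{Fu,RZ12,RZ20} for these facts. For $F\subset\R^d$, let $N_F$ be the set of $r>0$ at which the parallel volume $r\mapsto|\{d_F<r\}|$ is not differentiable. Here $|\cdot|$ is Lebesgue measure. A \emph{gap} of a compact set $K\subset\R$ is a bounded component of $\R\setminus K$, and $G_{1/2}(K)$ is the sum of $|I|^{1/2}$ over the gaps $I$.

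\subsection*{Previous results}
Ferry \cite{Fe} proved that $T_F$ is null in $\R^2$ and $\R^3$, and that it can contain an interval in $\R^4$. Fu \cite{Fu} proved that $\mathcal H^{(d-1)/2}(\cv(F))=0$ for $d=2,3$. This was extended to Riemannian manifolds in \cite{RZ12}.

Rataj and Zaj\'\i\v cek \cite[Theorem 1.2]{RZ20} found the optimal planar result. A set $A\subset(0,\infty)$ is contained in $\cv(F)$, or equivalently in $L_F$, for some compact $F\subset\R^2$ if and only if
\begin{equation}\label{planar}
\overline A\text{ is bounded and null, and }\int_0^\infty G_{1/2}\bigl(\overline A\cap[r,\infty)\bigr)\sqrt r\,dr<\infty .
\end{equation}
On Riemannian surfaces they proved that $G_{1/2}(\cv(F)\cap[\ep,R])<\infty$ for $0<\ep<R$. They left the characterization for $T_F$ open. Related planar gap estimates appear in \cite{RSM} and \cite{Gu}.

Rataj and Winter \cite{RW} showed that the planar sets $N_F$ are exactly the countable sets satisfying \eqref{planar}. For $d>2$ they gave a sufficient condition and posed the characterization as an open question. For $d=3$, the best previous smallness result on $\cv(F)$ that I know is that it is null.

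\subsection*{New results}
For $k\ge0$, the intervals of \emph{generation} $k$ are $[i4^{-k},(i+1)4^{-k})$, $0\le i<4^k$. For such an interval $J$ put $\rho_J=|J|^{1/2}=2^{-k}$. Write $O=[0,1)$. For a nonempty set $K\subset O$, let $\T_k$ consist of the intervals of generation $k$ that meet $K$, and let $\T=\T(K)=\bigcup_k\T_k$. We write $J'\prec J$ if $J'$ is a child of $J$ in this tree.

Given an integer $n\ge1$, call $\ell:\T\to[0,\infty)$ \emph{admissible} if
\begin{equation}\label{rec}
\ell(J)\ge\rho_J+\Bigl(\sum_{J'\prec J}\ell(J')^n\Bigr)^{1/n}\qquad(J\in\T).
\end{equation}
Let $\Lambda_n(K)\in[1,\infty]$ be the infimum of $\ell(O)$ over admissible $\ell$, and put $\Lambda_n(\emptyset)=0$. For $A\subset(0,\infty)$ define
\[
A_j=\{t\in O:\ 2^j(1+t)\in A\},\qquad
\E_d(A)=\sum_{j\in\mathbb Z}2^{jd}\,\Lambda_{d-1}(A_j)^{d-1}.
\]

\begin{thm}\label{main}
Let $d\ge2$ and $A\subset(0,\infty)$. The following are equivalent.
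\begin{enumerate}
\item[(a)] There is a compact $F\subset\R^d$ such that $S_r(F)$ has infinitely many connected components for every $r\in A$.
\item[(b)] $A\subset T_F$ for some compact $F\subset\R^d$.
\item[(c)] $A\subset L_F$ for some compact $F\subset\R^d$.
\item[(d)] $A\subset\cv(F)$ for some compact $F\subset\R^d$.
\item[(e)] $\E_d(A)<\infty$.
\end{enumerate}
In each of {\rm(a)--(d)}, the infimum of $(\diam F)^d$ is comparable to $\E_d(A)$, with constants depending only on $d$.

For $d=2$, condition {\rm(e)} is equivalent to \eqref{planar}. For $d\ge4$, it says that $A$ is bounded. For $d=3$, it holds if and only if there is a finite Borel measure $m$ on $\R$ with
\begin{equation}\label{three}
\sup_{r\in A}\ r\int_0^r\frac{ds}{\sqrt{s\,m([r-s,r+s])}}<\infty .
\end{equation}
\end{thm}

The main new content is the case $d=3$, together with (a) and (b) for $d=2$. The answer for $d\ge4$ is the one that Ferry's example suggests.

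\begin{thm}\label{riem}
Let $M$ be a connected complete Riemannian manifold of dimension $d\ge2$.
\begin{enumerate}
\item[(i)] $\E_d(\cv(F)\cap(0,R])<\infty$ for every compact $F\subset M$ and every $R<\infty$.
\item[(ii)] There is $\ep_M>0$ such that every $A$ with $\E_d(A)\le\ep_M$ satisfies {\rm(a)--(d)} with a compact $F\subset M$. In particular, if $\E_d(A)<\infty$, this applies to $A\cap(0,R]$ for small $R$.
\end{enumerate}
\end{thm}

Even for $d=2$ this improves \cite[Theorem 1.3]{RZ20}, since it gives the optimal condition down to $r=0$. The next theorem answers the question of \cite{RW}.

\begin{thm}\label{volume}
Let $d\ge2$. A set $A\subset(0,\infty)$ equals $N_F$ for some compact $F\subset\R^d$ if and only if $A$ is countable and $\E_d(A)<\infty$.
\end{thm}

Call $A$ \emph{realizable} if it satisfies the conditions of Theorem~\ref{main} with $d=3$. This is strictly stronger than being null.

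\begin{thm}\label{cons}\leavevmode
\begin{enumerate}
\item[(i)] Let $K\subset(0,\infty)$ be compact. If $K$ is realizable, then it is null and its gaps satisfy $\sum_I|I|\log^2|I|<\infty$. If $K$ is null and $\sum_I|I|\,\bigl|\log|I|\bigr|^p<\infty$ for some $p>2$, then $K$ is realizable.
\item[(ii)] Let $c_k>0$ and $\sum c_k^2<\infty$. The set $\{1+\sum_{k=1}^Nc_k^2:N\ge0\}$ is realizable if and only if $\sum c_k\varphi_k$ converges almost everywhere for every orthonormal sequence $(\varphi_k)$.
\item[(iii)] There are two compact null sets in $(0,\infty)$ with the same gap lengths, counted with multiplicity, exactly one of which is realizable.
\item[(iv)] Let $0<\ep\le1/2$. The supremum, over $F\subset\R^3$ with $\diam F\le1$, of the measure of the $\ep$-neighbourhood of $\cv(F)$ is comparable to $(\log(1/\ep))^{-2/3}$.
\end{enumerate}
\end{thm}

By (iii), no gap sum can give the characterization in $\R^3$.

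We say that a nonempty bounded set $K\subset\R$ \emph{has a majorizing measure} if some finite Borel measure $m$ on $\R$ satisfies
\begin{equation}\label{maj}
\sup_{t\in K}\int_0^1\frac{ds}{\sqrt{s\,m([t-s,t+s])}}<\infty .
\end{equation}
The method also gives the optimal form of the Morse--Sard theorem in the plane. Critical values of $C^2$ functions on $\R^2$, and even of $C^{1,1}$ functions \cite{Ba}, are known to form a null set. For the gap-sum characterization in one variable, see \cite{BN}.

\begin{thm}\label{sard}
A nonempty compact set $K\subset\R$ has a majorizing measure if and only if $K\subset f(E)$ for some $f\in C^2(\R^2)$ and some compact set $E$ of critical points of $f$. The same holds with $C^{1,1}_{\rm loc}$ in place of $C^2$.
\end{thm}

\subsection*{Sources of the method}
The quadratic inequality between critical values, and the use of sets symmetric about a hyperplane, go back to Ferry \cite{Fe}. Covering the critical set by Lipschitz graphs and packing separate dyadic scales follow \cite{RZ20}. Recursions of the type \eqref{rec}, with a Brunn--Minkowski lower bound and a recursive subdivision into boxes, were used for embeddings of ultrametrics in \cite{BCIS}. The sums in Lemma~\ref{mm}, and the idea of discarding unbalanced intervals, appear in Bednorz's proof \cite{Be} of Paszkiewicz's theorem \cite{Pa}.

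The key new step is Proposition~\ref{key}. Adjacent intervals need not have separated preimages, so the ultrametric argument does not apply. We replace it with a Sobolev inequality and a suitable weight.

\section{The functional $\Lambda_n$}

Fix a nonempty $K\subset O$. Sums over intervals are taken over $\T(K)$. Define $\ell_N$ to be zero in generations greater than $N$ and to satisfy \eqref{rec} with equality in generations $0,\dots,N$. The functions $\ell_N$ increase with $N$, are largest at $O$, and lie below every admissible function. Hence
\[
\Lambda_n(K)=\lim_{N\to\infty}\ell_N(O).
\]
When this is finite, $\ell_\infty=\lim\ell_N$ satisfies \eqref{rec} with equality.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] $\Lambda_n$ is monotone, and $\Lambda_n(K_1\cup K_2)^n\le\Lambda_n(K_1)^n+\Lambda_n(K_2)^n$.
\item[(ii)] If $\Lambda_n(K)<\infty$, then $\theta_k:=\bigl(\sum_{J\in\T_k}\ell_\infty(J)^n\bigr)^{1/n}\to0$.
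\item[(iii)] $\Lambda_n(K)\le\sum_{k\ge0}2^{-k}(\#\T_k)^{1/n}$. Equality holds if the number of children of an interval depends only on its generation.
\item[(iv)] With $\mu_k=4^{-k}\#\T_k$,
\[
\sum_{k\ge0}(k+1)\mu_k\le\Lambda_2(K)^2\le\Bigl(\sum_{k\ge0}\sqrt{\mu_k}\Bigr)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restriction preserves admissibility, which gives monotonicity. Let $a_i$ be admissible for $K_i$, extended by zero. For $J\in\T(K_1\cup K_2)$ put $s_i=(\sum_{J'\prec J}a_i(J')^n)^{1/n}$ and $s=(s_1^n+s_2^n)^{1/n}>0$. Then $a_i(J)\ge s_i(1+\rho_J/s)$ for $i=1,2$. Thus $(a_1^n+a_2^n)^{1/n}$ is admissible for the union.

(ii) Telescope the recursion for $\ell_N$ and let $N\to\infty$. Since $x^n-(x-\rho)^n$ is nondecreasing for $x\ge\rho$, monotone convergence gives
\begin{equation}\label{tele}
\ell_\infty(J)^n=\sum_{I\subset J}\bigl[\ell_\infty(I)^n-(\ell_\infty(I)-\rho_I)^n\bigr].
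\end{equation}
So $\theta_k^n$ is a tail of the convergent series for $J=O$.

(iii) By Minkowski's inequality, for $k\le N$,
\[
\Bigl(\sum_{J\in\T_k}\ell_N(J)^n\Bigr)^{1/n}\le2^{-k}(\#\T_k)^{1/n}+\Bigl(\sum_{J\in\T_{k+1}}\ell_N(J)^n\Bigr)^{1/n}.
\]
Equality holds if $\ell_N$ is constant on $\T_k$. Sum over $k$.

(iv) The upper bound is (iii). For the lower bound, assume $\Lambda_2(K)<\infty$ and write $\ell=\ell_\infty$. Cauchy--Schwarz gives $\rho_J\ell(J)\ge|J|+\sum_{J'\prec J}\rho_{J'}\ell(J')$, and so $\rho_J\ell(J)\ge\sum_{I\subset J}|I|$. By \eqref{tele},
\[
\Lambda_2(K)^2\ge\sum_J\rho_J\ell(J)\ge\sum_k(k+1)\mu_k.\qedhere
\]
\end{proof}

\section{The main inequality}

For $J=[a,b)$ write $3J=[a-|J|,b+|J|)$. Define $5J$ and $\frac32J$ similarly, as concentric half-open intervals.

\begin{prop}\label{key}
Let $E\subset\R^n$ be nonempty and bounded, and let $u:E\to\R$ satisfy $|u(x)-u(y)|\le|x-y|^2$. Then
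\[
\Lambda_n(u(E)\cap O)^n\le C_n\,|\{x:\dist(x,E)<1\}|.
\]
\end{prop}

\begin{proof}
Extending $u$ by continuity, we may assume that $E$ is compact. We may also assume that $K=u(E)\cap O$ is nonempty. Put
\[
h(x)=\dist(x,E),\qquad f(x)=\min_{y\in E}\bigl(u(y)+2|x-y|^2\bigr).
\]
The function $f$ is locally Lipschitz and equals $u$ on $E$. Given $x$, let $y$ attain the minimum, let $p\in E$ be nearest to $x$, and put $s=|x-y|$. Then
\[
2s^2\le u(p)-u(y)+2h(x)^2\le(s+h(x))^2+2h(x)^2,
\]
so $s\le3h(x)$. If $f$ is differentiable at $x$, then $\nabla f(x)=4(x-y)$. Therefore
\begin{equation}\label{grad}
|\nabla f|\le12h\quad\text{almost everywhere.}
\end{equation}

For $J\in\T(K)$ define
\[
\nu(J)=\int_{\{h<\rho_J,\ f\in3J\}}\frac{h}{\rho_J}\,dx,\qquad
\Omega_J=\{h<\rho_J/2,\ f\in\tfrac32J\},
\]
\[
\Phi(J)=\sum_{I\subset J}\nu(I),\qquad
\Psi(J)=\Phi(J)-\nu(J)=\sum_{J'\prec J}\Phi(J').
\]
A real number belongs to $3I$ for at most three intervals $I$ of each generation. Also $\sum_{k:\,2^{-k}>h}2^kh\le2$. Finally, if $I\subsetneq J$, then $\rho_I\le\rho_J/2$ and $3I\subset\frac32J$. These three facts give
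\begin{equation}\label{overlap}
\Phi(O)\le6|\{h<1\}|,\qquad\Psi(J)\le6|\Omega_J|.
\end{equation}

Fix $J$ and write $\rho=\rho_J$. Choose $x_0\in E$ with $u(x_0)\in J$. If $|x-x_0|\le\rho/8$, then \eqref{grad} gives $|f(x)-f(x_0)|\le12\rho^2/64<|J|/4$. Hence
\begin{equation}\label{ball}
B(x_0,\rho/8)\subset\Omega_J.
\end{equation}

Choose piecewise linear functions $\chi,\psi$ with values in $[0,1]$ as follows. The function $\chi$ equals $1$ on $[0,\rho/2]$, vanishes on $[\rho,\infty)$, and is $(2/\rho)$-Lipschitz. The function $\psi$ equals $1$ on $\frac32J$, vanishes outside $3J$, and is $(4/(3\rho^2))$-Lipschitz. Then $g=\chi(h)\psi(f)$ is Lipschitz, has compact support, and equals $1$ on $\Omega_J$. Almost everywhere,
\[
|\nabla(\chi\circ h)|\le\frac2\rho\mathbf 1_{\{h\ge\rho/2\}}\le\frac{4h}{\rho^2},
\qquad|\nabla(\psi\circ f)|\le\frac{16h}{\rho^2}.
\]
Moreover, $\nabla g=0$ almost everywhere outside $\{h<\rho,\ f\in3J\}$, because $g$ vanishes there. The Sobolev inequality $\|g\|_{n/(n-1)}\le\|\nabla g\|_1$, with the supremum norm when $n=1$, now yields
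\[
|\Omega_J|^{1-1/n}\le20\,\nu(J)/\rho .
\]
By \eqref{overlap} and \eqref{ball}, there is thus $c=c(n)>0$ with
\[
\nu(J)\ge c\rho\bigl(\Psi(J)^{1/n}+\rho\bigr)^{n-1}.
\]
Put $\kappa=\min(1,c/n)$. By the mean value theorem,
\[
\bigl(\Psi(J)^{1/n}+\kappa\rho\bigr)^n\le\Psi(J)+n\kappa\rho\bigl(\Psi(J)^{1/n}+\rho\bigr)^{n-1}\le\Phi(J).
\]
This says that $\Phi^{1/n}/\kappa$ is admissible. The first inequality in \eqref{overlap} finishes the proof.
\end{proof}

\section{Necessity}

In this section and the next, $n=d-1$.

\begin{lemma}\label{local}
Let $H\ge1$, let $Z$ be a subset of the closed unit ball of $\R^d$, and let $u:Z\to\R$. Suppose there are unit vectors $e_x$, $x\in Z$, such that
\[
|u(x)-u(y)|\le H|x-y|^2,\qquad\langle e_x,y-x\rangle\le H|x-y|^2\qquad(x,y\in Z).
\]
Then $\Lambda_n(u(Z)\cap O)^n\le C(d,H)$.
\end{lemma}

\begin{proof}
Partition $Z$ into at most $C(d,H)$ sets $Z'$ of diameter at most $1/(4H)$, on each of which $|e_x-e|\le1/4$ for a fixed unit vector $e$. For $x,y\in Z'$ we get $\langle e,y-x\rangle\le|x-y|/2$, and the same holds with $x,y$ exchanged. So the orthogonal projection $\pi$ onto $e^\perp$ satisfies $|\pi x-\pi y|\ge|x-y|/2$ on $Z'$.

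The set $2\sqrt H\,\pi(Z')$ has diameter at most $1$, and Proposition~\ref{key} applies to the function $2\sqrt H\,\pi x\mapsto u(x)$ on it. Sum over the pieces, using Lemma~\ref{basic}(i).
\end{proof}

\begin{prop}\label{nec}
Theorem~\ref{riem}{\rm(i)} holds. In $\R^d$, moreover, $\E_d(\cv(F))\le C_d(\diam F)^d$.
\end{prop}

\begin{proof}
The set $\{d_F\le R\}$ is compact, and $\dist^2$ is smooth near the diagonal. So there are $s_0>0$ and $C_0\ge1$ such that the following hold whenever $d_F(p)\le R$.
\begin{itemize}
\item $B(p,2s_0)$ is a normal coordinate ball, in which Riemannian and Euclidean norms differ by a factor of at most $2$.
\item For $q$ in this ball, $\phi_q=\dist(\cdot,q)$ is smooth on the ball away from $q$, and its coordinate Hessian satisfies $\|D^2\phi_q\|\le C_0/\phi_q$.
\end{itemize}
The Hessian bound follows from $\phi_qD^2\phi_q=\frac12D^2(\phi_q^2)-D\phi_q\otimes D\phi_q$.

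Put $A=\cv(F)\cap(0,R]$ and $\eta=\frac14\min(1,s_0/R)$. Fix $\delta=2^j\le R$ and let $s=\eta\delta$. Let $Z_j$ be the set of critical points with values in $A\cap[\delta,2\delta)$. Fix $p\in Z_j$ and work in normal coordinates at $p$.

Let $x,y\in Z_j\cap\overline B(p,s)$. Take a shortest geodesic from $x$ to $F$, and let $q$ be its point at distance $3s$ from $x$. Then $d_F\le\phi_q+d_F(q)$, with equality at $x$. Also $\phi_q\ge s$ on $\overline B(p,s)$. Taylor's formula gives
\begin{equation}\label{taylor}
d_F(y)-d_F(x)\le\langle\nabla\phi_q(x),y-x\rangle+C_0|x-y|^2/s,
\end{equation}
where the gradient is Euclidean and has norm at least $1/2$.

The differential of $\phi_q$ at $x$ is minus the Riemannian inner product with the unit initial velocity of the geodesic. Since $x$ is critical, for a given $y$ we can choose the geodesic so that the linear term in \eqref{taylor} is nonpositive. Exchanging $x$ and $y$, we obtain Ferry's inequality
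\begin{equation}\label{ferry}
|d_F(x)-d_F(y)|\le C_0|x-y|^2/s.
\end{equation}
Now fix one geodesic for each $x$, and put $e_x=-\nabla\phi_q(x)/|\nabla\phi_q(x)|$. By \eqref{taylor} and \eqref{ferry},
\[
\langle e_x,y-x\rangle\le4C_0|x-y|^2/s.
\]
After dilating the coordinates by $1/s$, Lemma~\ref{local} applies to $Z_j\cap\overline B(p,s)$ with $u=d_F/\delta-1$ and $H=4C_0$.

Let $P_j$ be a maximal $s$-separated subset of $Z_j$. By Lemma~\ref{basic}(i),
\[
\Lambda_n(A_j)^n\le C(d,C_0)\,\#P_j.
\]
The balls $B(p,s/2)$, $p\in P_j$, are disjoint and have volume at least $c_ds^d$. They lie in $\{\delta/2\le d_F<4\delta\}\cap\{d_F\le2R\}$. As $j$ varies, no point lies in more than three of these sets. Therefore
\[
\E_d(A)\le C(d,C_0)\,\eta^{-d}\vol\{d_F\le2R\}<\infty.
\]
In $\R^d$, critical points lie in the convex hull of $F$, so $\cv(F)\subset(0,\diam F]$. If $\diam F>0$, take $R=s_0=\diam F$ and $C_0=1$.
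\end{proof}

\section{Constructions}

Let $I\vee J$ denote the smallest interval of the tree that contains both $I$ and $J$.

\begin{lemma}\label{pack}
Suppose $0<\Lambda=\Lambda_n(K)<\infty$. There are points $x_J\in[0,4\Lambda]^n$, $J\in\T(K)$, with
\[
|x_I-x_J|\ge\rho_{I\vee J}\qquad(I\ne J),
\]
such that the closure of $\{x_J\}$ is null in $\R^n$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\infty$. We construct nested closed boxes $Q_J$ of volume $(4\ell(J))^n$, starting with $Q_O=[0,4\Lambda]^n$.

A longest edge of $Q_J$ has length at least $4\ell(J)$. Put $x_J$ on a face perpendicular to this edge. Moving along the edge from that face, for each $J'\prec J$ skip a slab of thickness $\rho_J$ and then cut off a slab $Q_{J'}$ of volume $(4\ell(J'))^n$. There is enough room: the at most four skipped slabs take a fraction at most $\rho_J/\ell(J)$ of the volume, and
\[
\ell(J)^n\bigl(1-\rho_J/\ell(J)\bigr)\ge(\ell(J)-\rho_J)^n\ge\sum_{J'\prec J}\ell(J')^n.
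\]
The boxes $Q_{J'}$ are at distance at least $\rho_J$ from one another and from $x_J$. This proves the separation.

For every $k$, the closure of $\{x_J\}$ is covered by a finite set and the boxes of generation $k$. Their total volume $(4\theta_k)^n$ tends to zero by Lemma~\ref{basic}(ii).
\end{proof}

\subsection{Blocks}\label{blocks}
Let $0<\E_d(A)<\infty$. For each $j$ with $A_j\ne\emptyset$, apply Lemma~\ref{pack} to $A_j$. For $J\in\T(A_j)$ of generation at least $3$, put
\[
y_J=8x_J,\qquad D_J=\overline B(y_J,3\rho_J)\subset\R^n.
\]
These discs have radius at most $3/8$, and
\begin{equation}\label{sep}
\dist(D_I,D_J)\ge2\rho_{I\vee J}\qquad(I\ne J).
\end{equation}
Group the intervals $J$ according to the half-open unit lattice cube that contains $y_J$. There are at most $(33\Lambda_n(A_j))^n$ groups. To a group whose unit cube has centre $w$, assign its own copy of the closed cube of side $8$ centred at $(w,0)\in\R^n\times\R$. We call this copy a \emph{block}, and its coordinates $(y,z)$ \emph{block coordinates}.

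Dilate each block belonging to $j$ by $2^j$. The dilated blocks, over all $j$, have total volume $V\le8^d33^n\E_d(A)$, and their sides are powers of $2$. Let $Q$ be a closed cube whose side is the least power of $2$ that is at least $V^{1/d}$. Then
\begin{equation}\label{size}
(\diam Q)^d\le C_d\,\E_d(A).
\end{equation}
We translate the dilated blocks into $Q$ so that their interiors are disjoint. To do this, list them by nonincreasing size and put each into a free dyadic subcube of its own size. One is always free, because the part already occupied is a union of such subcubes and has volume less than $V$.

A set described in block coordinates is understood to be dilated and translated with its block.

\subsection{Distance spheres with infinitely many components}

\begin{prop}\label{suff}
Suppose that a chart of $M$ identifies the cube $Q$ with a subset of $M$ on which
\begin{equation}\label{metric}
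|p-p'|\le\dist(p,p')\le2|y-y'|+|z-z'|,\qquad p=(y,z),\ p'=(y',z').
\end{equation}
Then there is a compact $F\subset Q$ such that $S_r(F)$ has infinitely many components for every $r\in A$.
\end{prop}

\begin{proof}
For every $J$ in the group of a block, put $h_J=1+\inf J-|J|\in(0,2)$. In block coordinates, consider the cylinder and its pair of rims
\[
\Gamma_J=D_J\times[-h_J,h_J],\qquad R_J=\partial D_J\times\{-h_J,h_J\}.
\]
The cylinders lie in the interiors of their blocks, and they are pairwise disjoint by \eqref{sep}. Let $F$ be the closure of the union of all rims in all blocks.

Fix $J$ and $t\in J$, and let $r=1+t$. We work in the coordinates of the block of $J$ and divide all distances by $2^j$. This preserves \eqref{metric}. We claim that
\begin{equation}\label{bubble}
d_F<r\ \text{ on }\partial\Gamma_J,\qquad d_F(y_J,0)>r.
\end{equation}
On the lateral boundary of $\Gamma_J$, the distance to $R_J$ is at most $h_J<r$. On the top and bottom it is at most $6\rho_J\le3/4$. This proves the first inequality.

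For the second, let $I$ belong to the same block, possibly $I=J$, and put $P=I\vee J$. Then $r-h_I<2|P|$ and $r+h_I<4$, so $r^2-h_I^2<8\rho_P^2$. The distance from $y_J$ to $\partial D_I$ is at least $3\rho_P$. Hence the squared distance from $(y_J,0)$ to $R_I$ is at least
\[
h_I^2+9\rho_P^2\ge r^2+\rho_J^2.
\]
The rims in other blocks are at distance at least $3$. These bounds pass to the closure, and \eqref{bubble} follows.

Return to the original scale. By \eqref{bubble}, the cylinder $\Gamma_J$ meets $S_{2^j(1+t)}(F)$ in a nonempty set that is both open and closed in that distance sphere. Every $t\in A_j$ lies in infinitely many of the intervals $J$, and their cylinders are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for \eqref{three}]
A compact manifold has finitely many components, so (a) implies (b). By \eqref{incl}, (b) implies (c), and (c) implies (d). In each case the same $F$ works. Proposition~\ref{nec} shows that (d) implies (e) and gives the lower bound for the diameter. Proposition~\ref{suff} and \eqref{size} show that (e) implies (a) and give the upper bound. The case $A=\emptyset$ is trivial.

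For $d=2$, condition (d) is equivalent to \eqref{planar} by \cite[Theorem 1.2]{RZ20}. For $d\ge4$, Lemma~\ref{basic}(iii) gives
\[
1\le\Lambda_n(K)\le\sum_{k\ge0}2^{-k}4^{k/n}<\infty
\]
for all nonempty $K\subset O$. So $\E_d(A)$ is finite exactly when $A$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riem}]
Part (i) is in Proposition~\ref{nec}. For (ii), take Fermi coordinates $(y,z)$ about a small piece of a hypersurface. The metric has the form $dz^2+g_{y,z}(dy,dy)$. After a linear change of $y$, we have $|\xi|^2\le g_{y,z}(\xi,\xi)\le4|\xi|^2$ in a neighbourhood of the origin.

Choose a coordinate cube $Q_0$ so small that shortest geodesics between its points stay in this neighbourhood. Then \eqref{metric} holds on $Q_0$. If $\E_d(A)$ is small enough, $Q$ fits inside $Q_0$ by \eqref{size}, and Proposition~\ref{suff} applies. This gives (a), and (b)--(d) follow as before. Finally, $\E_d(A\cap(0,R])\to0$ as $R\to0$ whenever $\E_d(A)<\infty$.
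\end{proof}

\subsection{The parallel volume}

\begin{proof}[Proof of Theorem~\ref{volume}]
We use two known facts about compact $F\subset\R^d$. First, $N_F$ is countable \cite{St}. Second, $r\in N_F$ if and only if the critical points in $S_r(F)$ form a set of positive $\mathcal H^{d-1}$-measure \cite[Section 3]{RW}. In particular $N_F\subset\cv(F)$, so necessity follows from Proposition~\ref{nec}.

Conversely, let $A$ be countable with $\E_d(A)<\infty$. If $A$ is empty, take $F$ to be a point. Otherwise use the blocks of Section~\ref{blocks}. For each $j$, assign to the points $t\in A_j$ distinct intervals $J(t)\ni t$ of generation at least $3$.

For a block $G$ belonging to $j$, let $X\subset\R^n\times[1,2]$ be the closure of the set of pairs $(c,1+t)$ such that $J(t)$ is in the group of $G$ and $c\in D_{J(t)}$. Ignore blocks for which $X$ is empty. In block coordinates, put
\[
\omega(y)=\max_{(c,r)\in X}\bigl(r^2-|y-c|^2\bigr),\qquad
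U_G=\{(y,z):z^2<\omega(y)\}=\bigcup_{(c,r)\in X}B((c,0),r).
\]
The function $\omega$ is locally Lipschitz, and the closure of $U_G$ lies in the interior of $G$. Define
\[
F=Q\setminus\bigcup_GU_G.
\]
Every critical point lies in $Q$, hence in some $U_G$. For a point of $U_G$, the nearest points in $F$ are its nearest points in $\R^d\setminus U_G$. So we may work in one block, in its coordinates.

\emph{Step 1: $A\subset N_F$.} By \eqref{sep}, any two elements of $X$ satisfy $|r^2-r'^2|\le|c-c'|^2$. Thus $\omega(c)=r^2$ for $(c,r)\in X$. It follows that $(c,\pm r)$ are nearest points for $(c,0)$, so $(c,0)$ is critical with value $r$. Each element of $A$ is therefore attained on a whole $(d-1)$-dimensional disc of critical points.

\emph{Step 2: critical points lie in $\{z=0\}$.} Let $x=(y_0,z_0)\in U_G$ with $z_0>0$, and let $(y,z)$ be a nearest point. By reflection, $z\ge0$. Suppose that $z\le z_0$. Then $\omega(y)\le z_0^2$, and so $y\ne y_0$. Since $\omega$ is locally Lipschitz and $z_0>0$, there is $C$ such that
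\[
(y+\tau(y_0-y),\,z_0+C\tau)\notin U_G
\]
for small $\tau>0$. The squared distance of this point from $x$ is $(1-\tau)^2|y-y_0|^2+C^2\tau^2$. For small $\tau$ this is less than $|y-y_0|^2$, a contradiction. So all nearest points have $z>z_0$, and $x$ is not critical. The case $z_0<0$ is symmetric.

\emph{Step 3: $N_F\subset A$.} Suppose $r>0$ and $2^jr\notin A$. There are countably many blocks, so by Step 2 it suffices to show that
\[
Y=\{y:(y,0)\in U_G,\ d_F(y,0)=r\}
\]
is null in $\R^n$. We use twice the fact that a locally Lipschitz function has zero gradient almost everywhere on each level set.

At almost every $y\in Y$, the function $d_F(\cdot,0)^2$ has zero gradient. If $(y',z')$ is a nearest point for $(y,0)$, then $|\cdot-y'|^2+z'^2$ touches this function from above at $y$. Hence $y'=y$ and $|z'|=r$. As $(y',z')\in\partial U_G$, we get $\omega(y)=r^2$.

Consequently $\nabla\omega(y)=0$ for almost every $y\in Y$. If $(c,r')$ attains the maximum defining $\omega(y)$, then $r'^2-|\cdot-c|^2$ touches $\omega$ from below at $y$. Hence $c=y$ and $r'=r$. So $(y,r)\in X$ for almost every $y\in Y$.

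Since $2^jr\notin A$, such a pair is a limit of pairs $(c_i,1+t_i)$ with $c_i\in D_{J(t_i)}$ and with distinct $t_i$. The intervals $J(t_i)$ are then distinct, so the radii of their discs tend to zero. Thus $y$ lies in the closure of $\{y_J\}$, which is null by Lemma~\ref{pack}.
\end{proof}

\section{Majorizing measures}

From now on $n=2$. For a finite Borel measure $m$ on $\R$, write $m(t,s)=m([t-s,t+s])$ and
\[
\Sigma_m(t)=\sum_{k\ge0}2^{-k}\,m(t,4^{-k})^{-1/2}.
\]
Splitting the integrals at powers of $4$ gives
\begin{equation}\label{intsum}
\frac12\int_0^4\frac{ds}{\sqrt{s\,m(t,s)}}\le\Sigma_m(t)\le2\int_0^{1/4}\frac{ds}{\sqrt{s\,m(t,s)}}.
\end{equation}

\begin{lemma}\label{mm}
Let $\emptyset\ne K\subset O$.
\begin{enumerate}
\item[(i)] If $\Lambda_2(K)<\infty$, there is a measure $m$ of mass $\Lambda_2(K)^2$ with $\Sigma_m\le1$ on $K$.
\item[(ii)] If $\Sigma_m\le1$ on $K$, then $\Lambda_2(K)^2\le240\,m(\R)$.
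\end{enumerate}
\end{lemma}

\begin{proof}
In (i) let $\ell=\ell_\infty$. In (ii) let $\ell=\ell_N$ and keep only generations $0,\dots,N$. Put $\lambda=\ell(O)$, and define positive weights by
\[
p(O)=1,\qquad p(J')=p(J)\,\frac{\ell(J')^2}{(\ell(J)-\rho_J)^2}\quad(J'\prec J).
\]
The weights of the children of $J$ add up to $p(J)$. Since $\ell(J')/\sqrt{p(J')}=(\ell(J)-\rho_J)/\sqrt{p(J)}$, telescoping gives
\begin{equation}\label{path}
\sum_{J\supset I}\frac{\rho_J}{\sqrt{p(J)}}=\lambda-\frac{\ell(I)-\rho_I}{\sqrt{p(I)}}\le\lambda .
\end{equation}

(i) The weights define a probability measure on the infinite branches of $\T$. Sending each branch to its limit point gives a probability measure $\sigma$ on $\R$ with $\sigma(\overline J)\ge p(J)$. By \eqref{path}, $\Sigma_\sigma\le\lambda$ on $K$. Take $m=\lambda^2\sigma$.

(ii) For $I\in\T_N$, equality holds in \eqref{path}. The hypothesis at a point of $K\cap I$ gives $\sum_{J\supset I}\rho_Jm(3J)^{-1/2}\le1$. Averaging both statements with the weights $p(I)$, we obtain
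\begin{equation}\label{avg}
\sum_J\rho_J\sqrt{p(J)}=\lambda,\qquad\sum_J\rho_J\,p(J)\,m(3J)^{-1/2}\le1.
\end{equation}

For $J\in\T_k$, let $\hat p(J)$ be the sum of $p(I)$ over the $I\in\T_k$ contained in $5J$. Call $J$ \emph{good} if $\hat p(J)\le100p(J)$, and \emph{bad} otherwise. Within each generation,
\[
\sum_{J\text{ bad}}\sqrt{p(J)}\le\frac1{10}\sum_J\sqrt{\hat p(J)}\le\frac12\sum_J\sqrt{p(J)}.
\]
So the good intervals contribute at least $\lambda/2$ to the first sum in \eqref{avg}.

Let $x\in\R$ lie in some $3I$, and choose such an $I$ of the largest generation. If $J\in\T_k$ and $x\in3J$, then the interval $I_k\supset I$ of generation $k$ is contained in $5J$. If $J$ is good, it follows that $p(I_k)\le100p(J)$. There are at most three such $J$ in each generation, so \eqref{path} gives
\[
\sum_{J\text{ good},\ x\in3J}\rho_J\,p(J)^{-1/2}\le30\lambda.
\]
Integrating in $x$ gives $\sum_{J\text{ good}}\rho_Jm(3J)p(J)^{-1/2}\le30\lambda\,m(\R)$. By H\"older's inequality and \eqref{avg},
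\[
\frac\lambda2\le\sum_{J\text{ good}}\rho_J\Bigl(\frac{p(J)}{\sqrt{m(3J)}}\Bigr)^{2/3}\Bigl(\frac{m(3J)}{\sqrt{p(J)}}\Bigr)^{1/3}\le\bigl(30\lambda\,m(\R)\bigr)^{1/3}.
\]
Thus $\lambda^2\le240\,m(\R)$. Let $N\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Write $\alpha_j(t)=2^j(1+t)$. Suppose that $\E_3(A)<\infty$. For each nonempty $A_j$ take a measure $m_j$ from Lemma~\ref{mm}(i). Then $m=\sum_j2^{3j}(\alpha_j)_*m_j$ has mass $\E_3(A)$. For $r=\alpha_j(t)$ with $t\in A_j$, a change of variable and \eqref{intsum} give
\[
r\int_0^r\frac{ds}{\sqrt{s\,m(r,s)}}\le2\int_0^2\frac{ds}{\sqrt{s\,m_j(t,s)}}\le4.
\]

Conversely, suppose that \eqref{three} holds. Multiplying $m$ by a constant, we may assume that the supremum is at most $1$. Let $m_j$ be the image under $\alpha_j^{-1}$ of the restriction of $2^{-3j}m$ to $[2^{j-1},2^{j+2})$. The same change of variable gives $\int_0^{1/4}(s\,m_j(t,s))^{-1/2}ds\le1$ for $t\in A_j$. So $\Sigma_{4m_j}\le1$ on $A_j$, and Lemma~\ref{mm}(ii) yields
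\[
2^{3j}\Lambda_2(A_j)^2\le960\,m\bigl([2^{j-1},2^{j+2})\bigr).
\]
The right side is summable in $j$.
\end{proof}

The integrand in \eqref{maj} is nonincreasing in $s$, so the upper limit of integration is immaterial. We will use three consequences.
\begin{itemize}
\item Having a majorizing measure is invariant under affine bijections of $\R$.
\item A nonempty set with compact closure in $(0,\infty)$ is realizable if and only if it has a majorizing measure.
\item A nonempty set $K\subset O$ has a majorizing measure if and only if $\Lambda_2(K)<\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{cons}]
(i) After an affine map, assume that $\emptyset\ne K\subset[0,1/2]$. The $\ep$-neighbourhood of $K$ has measure
\[
v(\ep)=|K|+2\ep+\sum_{\text{gaps }I}\min(|I|,2\ep),
\]
and $\mu_k\le v(4^{-k})\le3\mu_k$. For fixed $p\ge1$ and $0<a\le1/2$, the sum $\sum_k(k+1)^{p-1}\min(a,2\cdot4^{-k})$ is comparable to $a\log^p(1/a)$. Hence
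\begin{equation}\label{gaps}
\sum_k(k+1)^{p-1}\mu_k<\infty\iff|K|=0\ \text{ and }\ \sum_{\text{gaps }I}|I|\log^p\frac1{|I|}<\infty.
\end{equation}
For $p=2$, the lower bound in Lemma~\ref{basic}(iv) gives necessity. For $p>2$, the left side of \eqref{gaps} implies $\sum\sqrt{\mu_k}<\infty$ by Cauchy--Schwarz. The upper bound in that lemma then gives sufficiency.

(ii) Let $K=\{\sum_{k=1}^Nc_k^2:N\ge0\}$. Paszkiewicz's theorem \cite{Pa}, in the form of \cite[Corollary 1]{Be}, says that the convergence property holds if and only if \eqref{maj} holds for a probability measure carried by $K$. So we only need to show that a majorizing measure $m$ on $\R$ can be moved to $K$.

The image $m'$ of $m$ under a nearest-point map onto $\overline K$ satisfies $m'(t,2s)\ge m(t,s)$ for $t\in K$. Thus $m'$ is majorizing. Let $t_\infty=\sum c_k^2$, and choose $t_k\in K$ with $|t_k-t_\infty|\le4^{-k}$ for $k\ge0$. Form $m''$ from $m'$ by deleting any atom at $t_\infty$ and adding mass $2^{-k}$ at each $t_k$. For $t\in K$ and $0<s\le1$,
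\[
m''(t,2s)\ge\min\bigl(m'(t,s),\sqrt s/2\bigr).
\]
Indeed, the first bound holds if $|t-t_\infty|>s$, and the second holds otherwise. Since $s^{-3/4}$ is integrable at zero, $m''$ is majorizing, and we normalize it.

(iii) Put $k_1=1$ and $k_{i+1}=k_i+\lceil2^i/i\rceil$, so that $k_{i+1}\le C2^i/i$. Let $K$ consist of the numbers $\sum_{k\ge1}b_k4^{-k}$ with $b_k\in\{0,1,2,3\}$ and $b_{k_i}=1$ for all $i$. This is a compact null set, and $\mu_k=4^{-i}$ for $k_i\le k<k_{i+1}$. The equality case of Lemma~\ref{basic}(iii) gives
\[
\Lambda_2(K)=\sum_k\sqrt{\mu_k}\ge\sum_i\frac1i=\infty.
\]
So $1+K$ is not realizable.

On the other hand, $\sum_k(k+1)\mu_k\le1+\sum_ik_{i+1}^24^{-i}<\infty$. List the gap lengths of $K$ as $a_1\ge a_2\ge\cdots$. Since $a_k\le1/k$, \eqref{gaps} gives $\sum a_k\log^2(k+1)<\infty$. By the Rademacher--Menshov theorem, $\sum\sqrt{a_k}\,\varphi_k$ then converges almost everywhere for every orthonormal sequence. By (ii), the set $\{1+\sum_{k=1}^Na_k:N\ge0\}$ has a majorizing measure. Adding an atom at the limit point shows that its closure has one too. This closure is a realizable compact null set with the same gap lengths as $1+K$.

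(iv) Put $\lambda=\log(1/\ep)$ and $\tau=\lambda^{-2/3}$. For the upper bound we may assume that $\ep$ is small. Let $A=\cv(F)\subset(0,1]$, so that $\E_3(A)\le C$.

For $\delta=2^j\in[\tau,1]$, choose $k$ with $4^{-k-1}<\ep/\delta\le4^{-k}$. Then $k\ge c\lambda$. The numbers $\mu_k$ of $A_j$ are nonincreasing, so Lemma~\ref{basic}(iv) gives $\mu_k\le2\Lambda_2(A_j)^2/k^2$. Thus the $\ep$-neighbourhood of $A\cap[\delta,2\delta)$ has measure at most
\[
3\delta\mu_k\le C\tau^{-2}\lambda^{-2}\,\delta^3\Lambda_2(A_j)^2=C\tau\,\delta^3\Lambda_2(A_j)^2.
\]
These bounds sum to at most $C\tau$. The rest of $A$ lies in $(0,2\tau)$ and contributes at most $2\tau+2\ep$.

For the lower bound, choose $k$ comparable to $\lambda$ with $4^{-k}\le\ep$. The set $K=4^{-k}\mathbb Z\cap O$ has $\Lambda_2(K)=k+2$ by Lemma~\ref{basic}(iii). If $\delta\le1$ is a power of $2$, then $A=\delta(1+K)$ has $\E_3(A)=\delta^3(k+2)^2$. By Theorem~\ref{main}, we can take $\delta\ge c\tau$ and find $F$ with $A\subset\cv(F)$ and $\diam F\le1$. The $\ep$-neighbourhood of $A$ contains $[\delta,2\delta)$.
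\end{proof}

\begin{proof}[Proof of Theorem~\ref{sard}]
We may assume that $K\subset O$. If $f\in C^{1,1}_{\rm loc}$ and $E$ is a compact set of critical points, then $|f(x)-f(y)|\le C|x-y|^2$ on $E$. If $K\subset f(E)$, Proposition~\ref{key}, applied after a dilation, gives $\Lambda_2(K)<\infty$.

Conversely, let $\Lambda_2(K)<\infty$. For $q\ge0$, let $\ell^{(q)}$ equal $\ell_\infty$ in generations at least $q$. In earlier generations put
\[
\ell^{(q)}(J)=\Bigl(\sum_{I\in\T_q,\ I\subset J}\ell_\infty(I)^2\Bigr)^{1/2}.
\]
Then $\ell^{(q)}\le\theta_q$, and $\ell^{(q)}$ satisfies \eqref{rec} with the term $\rho_J$ omitted in generations less than $q$.

By Lemma~\ref{basic}(ii), choose $0=q_0<q_1<\cdots$ with $\sum\theta_{q_i}<\infty$. Put $w_k=\#\{i:q_i\le k\}$, so that $1\le w_k\to\infty$. By Minkowski's inequality, the finite function $\sum_i\ell^{(q_i)}$ satisfies \eqref{rec} with $\rho_J$ replaced by $w_k\rho_J$ for $J\in\T_k$. The box construction of Lemma~\ref{pack} uses only this inequality. It therefore gives nested compact rectangles $Q_J\subset\R^2$ such that the rectangles of distinct children of $J\in\T_k$ are at distance at least $w_k2^{-k}$.

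For $t\in K$ choose $x_t\in\bigcap_{J\ni t}Q_J$. Let $s\ne t$ be in $K$, and let $k$ be the generation of the smallest interval containing both. Then
\[
|x_s-x_t|\ge w_k2^{-k},\qquad|s-t|\le4^{-k}\le w_k^{-2}|x_s-x_t|^2.
\]
The first inequality forces $k\to\infty$ as $|x_s-x_t|\to0$. So the function $u(x_t)=t$ extends to the compact closure $E$ of $\{x_t\}$, and $|u(x)-u(y)|=o(|x-y|^2)$ uniformly on $E$. Whitney's extension theorem, applied to the jet $(u,0,0)$, gives $f\in C^2(\R^2)$ with $f=u$ and $\nabla f=0$ on $E$.
\end{proof}

\end{document}
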